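\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}

\title[A short proof of the Efimov effect with a hard core]
{A short proof of the Efimov effect for three bosons with a three-body hard core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study three identical bosons in $\R^3$ with pairwise zero-range forces and a
three-body hard core. Fermi, Ferretti and Teta showed that this system has a
self-adjoint, lower bounded Hamiltonian and that, at infinite scattering length,
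it has eigenvalues $E_n\uparrow0$ with $E_{n+1}/E_n\to e^{-2\pi/s_0}$, where
$s_0\approx1.00624$. We give a short proof of their theorems. The hard core enters
only through the Poisson formula, which yields both the bounds on the quadratic
form and the eigenvectors. We also show that the $E_n$ are simple and that there
are no other negative eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}

Three quantum particles in $\R^3$ can have infinitely many bound states even though
no two of them bind. This is the Efimov effect (\cite{Ef}, see \cite{NE} for a
review). It occurs when the pair forces are resonant at zero energy, and the
energies are expected to obey the geometrical law
\begin{equation}\label{law}
\lim_{n\to\infty}\frac{E_{n+1}}{E_n}=e^{-2\pi/s_0},
\end{equation}
with $s_0$ determined by the masses and the statistics alone.

For short-range potentials, the existence of infinitely many eigenvalues was
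established by Yafaev \cite{Ya74} in 1974. Variational proofs were later given by
Ovchinnikov and Sigal \cite{OS} and by Tamura \cite{Ta}. In 1993 Sobolev \cite{So}
found the logarithmic growth of the counting function, a weaker statement than
\eqref{law}.

For zero-range forces, the law \eqref{law} is contained in the work of Minlos and
Faddeev \cite{MF}, whose Hamiltonian is however unbounded from below. A three-body
repulsion restores stability \cite{BCFT,FT,Mi}. In 2023 Fermi, Ferretti and Teta
\cite{FFT} took this repulsion to be a hard core, and obtained a lower bounded
Hamiltonian for which \eqref{law} holds. A related model has since been treated in
the Born--Oppenheimer approximation \cite{BFT}.

Our purpose is to give a simpler proof of the three theorems of \cite{FFT}, for the
same quadratic form on the same domain. The original proof, which is the only one
we know, expands the Dirichlet Green function in Gegenbauer polynomials and Bessel
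functions. It estimates the form by means of Bessel inequalities and heat kernel
bounds, and makes a second round of estimates to study the domain of an integral
operator. It then identifies the eigenvectors by bounding surface integrals on
shrinking tubes. We replace these steps with three observations.
\begin{enumerate}
\item By the Poisson formula, the difference between the free and the Dirichlet
Green functions is the free one integrated against a positive measure of mass at
most one on the surface of the core. All the bounds we need on it follow at once.
\item By the same formula, a free potential which vanishes on the surface of the
core is a Dirichlet potential. Efimov's explicit functions are free potentials,
because an isolated singularity of an $L^2$ solution is removable in $\R^6$.
\item The form of the charges is a weak boundary value of the potential, on the
whole form domain. The eigenvalue equation can thus be checked without knowing any
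operator domain.
\end{enumerate}

The model and the three theorems are those of \cite{FFT}, and the explicit solution
in Section \ref{sec:efimov} is Efimov's \cite{Ef}. The passage from the form of the
charges to the Hamiltonian follows the usual scheme \cite{Te,BCFT,FFT}. In the
absence of a core, position space estimates close to ours were used by Ferretti and
Teta \cite{FT}, and a version of (3) on the operator domain is in
\cite[Remark 4.1]{BCFT}. No result of these papers is assumed below.

We now fix the notation. In the centre-of-mass frame the configuration is
$X=(x,y)\in\R^3\times\R^3$, where $x=x_2-x_1$ and
$y=\frac{2}{\sqrt3}\big(x_3-\frac{x_1+x_2}{2}\big)$. The permutations of the
particles are generated by the reflection $x\mapsto-x$ and by the rotation of order
three
\[
T(x,y)=\big(-\tfrac12x+\tfrac{\sqrt3}{2}y,\;-\tfrac{\sqrt3}{2}x-\tfrac12y\big).
\]
Given $a>0$, put $\Omega_a=\{|X|>a\}\subset\R^6$, $B_a=\{|y|\le a\}\subset\R^3$ and
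$B_a^c=\R^3\setminus B_a$. The Hilbert space $L^2_s(\Omega_a)$ consists of the
permutation invariant elements of $L^2(\Omega_a)$. The Dirichlet Laplacian $H_D$ in
this space has domain $L^2_s\cap H^1_0\cap H^2$, and we write
$\E_\lambda[\varphi]=\|\nabla\varphi\|^2+\lambda\|\varphi\|^2$ for the form of
$H_D+\lambda$. Norms without a subscript are $L^2$ norms, and sesquilinear forms
are antilinear in the first entry. The zero-range force with scattering length
$-1/(4\pi\alpha)$, $\alpha\in\R$, is described formally by
\begin{equation}\label{bc}
\psi(x,y)=\frac{\xi(y)}{4\pi|x|}+\alpha\,\xi(y)+o(1)
\qquad(x\to0,\ y\in B_a^c).
\end{equation}

The results are stated in Section \ref{sec:main}. We then treat the quadratic form
(Section \ref{sec:form}), the Hamiltonian (Section \ref{sec:ham}) and the Efimov
effect (Section \ref{sec:efimov}). Appendices \ref{app:kernel} and \ref{app:zeros}
derive the classical facts that we use on the resolvent kernels and on the zeros of
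$K_{is_0}$. Appendix \ref{app:all}, which the three theorems do not need, shows that
there are no further bound states of negative energy.

\section{Statement of the main results}\label{sec:main}

We first recall the definition of the model from \cite{FFT}. For $\lambda>0$, let
$R_0^\lambda(X-X')$ be the kernel of $(-\Delta+\lambda)^{-1}$ in $L^2(\R^6)$. Let
$R_D^\lambda$ be the Dirichlet resolvent in $L^2(\Omega_a)$, with kernel
\[
R_D^\lambda(X,X')=R_0^\lambda(X-X')+g^\lambda(X,X').
\]
We always write $Y=(0,y)$ and $Y'=(0,y')$. The potential of a charge
$\xi\in L^2(B_a^c)$ is
\[
G^\lambda\xi=\sum_{j=-1}^{1}(G^\lambda_{12}\xi)\circ T^j,\qquad
(G_{12}^\lambda\xi)(X)=\int_{B_a^c}R_D^\lambda(X,Y')\,\xi(y')\,dy'.
\]
Fix $b>a$, and put $d(y)=|y|-a$ and $w=\max\{1,(b-a)/d\}$. The space of charges is
$\D=H^{1/2}(B_a^c)\cap L^2_w(B_a^c)$, with norm
\[
\|\xi\|_\D^2=\|\xi\|_{L^2_w}^2+\|\xi\|_{H^{1/2}}^2
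=\int_{B_a^c}w|\xi|^2+\|\xi\|^2+\iint\frac{|\xi(y)-\xi(y')|^2}{|y-y'|^4}.
\]
Here and below, unmarked double integrals are over $B_a^c\times B_a^c$ with respect
to $dy\,dy'$. On $\D$ we consider the form
\[
\Phi_\alpha^\lambda[\xi]=\Big(\alpha+\frac{\sqrt\lambda}{4\pi}\Big)\|\xi\|^2
+\sum_{i=1}^4\Phi_i^\lambda[\xi],
\]
where
\begin{align*}
\Phi_1^\lambda[\xi]&=\int_{B_a^c}\int_{B_a}R_0^\lambda(Y-Y')\,|\xi(y)|^2\,dy'dy,&
\Phi_2^\lambda[\xi]&=\frac12\iint R_0^\lambda(Y-Y')\,|\xi(y)-\xi(y')|^2,\\
\Phi_3^\lambda[\xi]&=-\iint g^\lambda(Y,Y')\,\overline{\xi(y)}\,\xi(y'),&
\Phi_4^\lambda[\xi]&=-2\iint R_D^\lambda(Y,TY')\,\overline{\xi(y)}\,\xi(y').
\end{align*}
The energy form in $L^2_s(\Omega_a)$ is
\begin{gather*}
\dom Q_{D,\alpha}=\big\{\psi=\varphi^\lambda+G^\lambda\xi\;:\;
\varphi^\lambda\in L^2_s(\Omega_a)\cap H_0^1(\Omega_a),\ \xi\in\D\big\},\\
Q_{D,\alpha}[\psi]=\E_\lambda[\varphi^\lambda]+3\Phi_\alpha^\lambda[\xi]
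-\lambda\|\psi\|^2 .
\end{gather*}

\begin{theorem}[The forms are closed and lower bounded]\label{thm:form}
Let $a>0$ and $\alpha\in\R$.

\noindent{\rm(i)} For each $\lambda>0$, the form $\Phi_\alpha^\lambda$ is closed and
lower bounded in $L^2(B_a^c)$. There are constants $A_0,A,B,\lambda_0>0$ such that,
for all $\xi\in\D$,
\begin{align}
|\Phi_\alpha^\lambda[\xi]|&\le B\big(\sqrt\lambda\,\|\xi\|^2+\|\xi\|_\D^2\big)
&&(\lambda>0),\label{up}\\
\Phi_\alpha^\lambda[\xi]&\ge A_0\sqrt\lambda\,\|\xi\|^2+A\|\xi\|_\D^2
&&(\lambda>\lambda_0).\label{low}
\end{align}
{\rm(ii)} The form $Q_{D,\alpha}$ is well defined and does not depend on $\lambda$.
It is closed and lower bounded in $L^2_s(\Omega_a)$.
\end{theorem}

The bound \eqref{low} is slightly stronger than in \cite{FFT}, where $A$ tends to
zero as $\lambda\to\infty$. Let $\Gamma_\alpha^\lambda$ and $H_{D,\alpha}$ be the
self-adjoint, lower bounded operators defined by $\Phi_\alpha^\lambda$ and
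$Q_{D,\alpha}$. Let $\tau:H^2(\Omega_a)\to L^2(B_a^c)$ be the trace
$\tau\varphi=\varphi(0,\cdot)$.

\begin{theorem}[Domain, action and resolvent]\label{thm:ham}
For each $\lambda>0$,
\begin{gather*}
\dom H_{D,\alpha}=\big\{\psi=\varphi^\lambda+G^\lambda\xi\;:\;
\varphi^\lambda\in\dom H_D,\ \xi\in\dom\Gamma_\alpha^\lambda,\
\tau\varphi^\lambda=\Gamma_\alpha^\lambda\xi\big\},\\
(H_{D,\alpha}+\lambda)\psi=(H_D+\lambda)\varphi^\lambda .
\end{gather*}
For $\lambda>\lambda_0$ one has
$(H_{D,\alpha}+\lambda)^{-1}
=R_D^\lambda+G^\lambda(\Gamma_\alpha^\lambda)^{-1}\tau R_D^\lambda$.
\end{theorem}

\begin{remark}\label{rem:eig}
It follows that $\ker(H_{D,\alpha}+\mu)=G^\mu\ker\Gamma_\alpha^\mu$ for $\mu>0$.
Note that $\xi\in\ker\Gamma_\alpha^\mu$ just means that $\xi\in\D$ and
$\Phi_\alpha^\mu[\eta,\xi]=0$ for all $\eta\in\D$.
\end{remark}

\begin{theorem}[Efimov effect]\label{thm:efimov}
The equation
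\begin{equation}\label{s0}
s\cosh\tfrac{\pi s}{2}=\tfrac{8}{\sqrt3}\sinh\tfrac{\pi s}{6}
\end{equation}
has exactly one positive solution $s_0\approx1.00624$. The positive zeros of the
modified Bessel function $K_{is_0}$ are simple and form a sequence
$t_1>t_2>\dots\to0$. Each $E_n=-(t_n/a)^2$ is an eigenvalue of $H_{D,0}$, and
\begin{equation}\label{En}
E_n=-\frac{4}{a^2}\,e^{\frac{2}{s_0}(\theta-n\pi)}\big(1+o(1)\big)
\quad(n\to\infty),\qquad\theta=\arg\Gamma(1+is_0),
\end{equation}
so that \eqref{law} holds. The corresponding eigenvector is
$\Psi_n=\psi_n+\psi_n\circ T+\psi_n\circ T^{-1}$, where
\[
\psi_n(x,y)=\frac{C_n}{4\pi r\rho}\,
\frac{\sinh\big(s_0\arctan\frac{\rho}{r}\big)}{\sinh\frac{\pi s_0}{2}}\,
K_{is_0}\Big(\frac{t_n}{a}\sqrt{r^2+\rho^2}\Big),\qquad r=|x|,\quad\rho=|y|,
\]
and $C_n$ is a normalisation constant.
\end{theorem}

\section{Study of the quadratic form}\label{sec:form}

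We use two classical formulas, both derived in Appendix \ref{app:kernel}. The free
kernel is positive, radial, and decreasing in $|X|$ and in $\lambda\ge0$, with
$R_0^0(X)=(4\pi^3|X|^4)^{-1}$. For $x\ne0$ and $\lambda\ge0$ it satisfies
\begin{equation}\label{fourier}
\int_{\R^3}R_0^\lambda(x,y)\,e^{-ip\cdot y}\,dy=\frac{e^{-|x|\omega}}{4\pi|x|},
\qquad\omega=\sqrt{|p|^2+\lambda}.
\end{equation}
The Dirichlet kernel is nonnegative, symmetric and invariant under orthogonal maps
of $\R^6$. We set $R_D^\lambda(X,X')=0$ for $|X'|<a$. For each $X\in\Omega_a$ there
is a positive measure $\nu_X$ on $\partial\Omega_a$, depending on $\lambda$ and of
mass at most one, such that the \emph{Poisson formula} holds:
\begin{equation}\label{poisson}
R_D^\lambda(X,X')=R_0^\lambda(X-X')-\int R_0^\lambda(Z-X')\,d\nu_X(Z)
\qquad(X'\ne X,\ |X'|\ne a).
\end{equation}

For $\lambda>0$, the \emph{free potential} of $\xi\in L^2(\R^3)$ is
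\[
(U^\lambda\xi)(X)=\int_{\R^3}R_0^\lambda(X-Y')\,\xi(y')\,dy'.
\]
For $x\neq0$ the integral converges absolutely and is continuous in $X$. By
\eqref{fourier}, $U^\lambda\xi(x,\cdot)$ is obtained from $\xi$ by the Fourier
multiplier $e^{-|x|\omega}/(4\pi|x|)$, so $U^\lambda$ is bounded from $L^2(\R^3)$ to
$L^2(\R^6)$.

Charges on $B_a^c$ are always extended by zero. Since
$|G_{12}^\lambda\xi|\le U^\lambda|\xi|$, the map
$G^\lambda:L^2(B_a^c)\to L^2_s(\Omega_a)$ is bounded. Testing against
$C_c^\infty(\Omega_a)$ and using Fubini's theorem, we get
$G^\lambda_{12}=(\tau R_D^\lambda)^*$. By symmetry and the resolvent identity, it
follows that
\begin{equation}\label{adj}
\langle G^\lambda\xi,f\rangle=3\langle\xi,\tau R_D^\lambda f\rangle
\quad\big(f\in L^2_s(\Omega_a)\big),\qquad
G^\mu-G^\lambda=(\lambda-\mu)R_D^\lambda G^\mu .
\end{equation}

\begin{lemma}\label{lem:est}
With equivalent norms, $\D$ is the closed subspace of $H^{1/2}(\R^3)$ formed by the
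functions that vanish on $B_a$. For $\xi\in\D$ and $\lambda>0$,
\begin{gather}
\Phi_1^\lambda[\xi]+\Phi_2^\lambda[\xi]
=\frac1{4\pi}\int_{\R^3}\big(\omega-\sqrt\lambda\big)|\hat\xi(p)|^2\,dp,
\label{e12}\\
-\frac12\Phi_2^\lambda[\xi]\le\Phi_3^\lambda[\xi]
\le\frac{4}{3\pi^2}\int_{B_a^c}\frac{|\xi|^2}{d},\qquad\qquad
|\Phi_4^\lambda[\xi]|\le\frac{\|\xi\|^2}{\sqrt3\,\pi a}.\label{e34}
\end{gather}
\end{lemma}

\begin{proof}
\emph{1) The terms $\Phi_1^\lambda$ and $\Phi_2^\lambda$.} Let $\xi\in L^2(B_a^c)$
and $\lambda\ge0$. By \eqref{fourier} and Plancherel's theorem,
\[
\frac12\int_{\R^3\times\R^3}R_0^\lambda(x,y-y')\,|\xi(y)-\xi(y')|^2\,dy\,dy'
=\int_{\R^3}\frac{e^{-|x|\sqrt\lambda}-e^{-|x|\omega}}{4\pi|x|}\,|\hat\xi|^2\,dp .
\]
Both integrands increase as $|x|\downarrow0$. In the limit we get \eqref{e12}, as an
identity in $[0,\infty]$; this is the argument of \cite[Section 7.12]{LL}.

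Now take $\lambda=0$. The integral $\int_{B_a}|y-y'|^{-4}dy'$ is at most
$4\pi/d(y)$. If $d(y)\le a$, it is also at least $4\pi/(3^5d(y))$, because $B_a$
contains a ball of radius $d(y)$ lying within distance $3d(y)$ of $y$. Since $w$ is
comparable to $1+1/d$, the quantity $\|\xi\|^2_\D$ is comparable to
$\|\xi\|^2+\Phi_1^0[\xi]+\Phi_2^0[\xi]=\int(1+\frac{|p|}{4\pi})|\hat\xi|^2dp$. This
proves the first assertion.

\emph{2) The term $\Phi_3^\lambda$.} If a symmetric kernel $k\ge0$ satisfies
$\int k(y,y')\,dy'\le V(y)$, then by the Cauchy--Schwarz inequality
\begin{equation}\label{schur}
\iint k(y,y')\,|\eta(y)\,\xi(y')|\le\|V^{1/2}\eta\|\,\|V^{1/2}\xi\|.
\end{equation}
From \eqref{poisson} we have $0\le-g^\lambda(X,X')\le(4\pi^3)^{-1}(|X'|-a)^{-4}$.
Moreover $g^\lambda$ is symmetric, and $-g^\lambda\le R_0^\lambda$ because
$R_D^\lambda\ge0$. Hence, for $y,y'\in B_a^c$ and any $x,x'$,
\begin{equation}\label{k3}
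0\le-g^\lambda(X,X')\le k_3(y,y')
:=\frac{1}{4\pi^3\max\{|y-y'|,d(y),d(y')\}^4}.
\end{equation}
As $\int_{\R^3}\max\{|z|,d\}^{-4}dz=16\pi/(3d)$, the bound \eqref{schur} holds for
$k_3$ with $V=4/(3\pi^2d)$. This gives absolute convergence and the upper bound. For
the lower bound we use $\operatorname{Re}(\bar zz')\ge-\frac14|z-z'|^2$:
\[
\Phi_3^\lambda[\xi]\ge-\frac14\iint|g^\lambda(Y,Y')|\,|\xi(y)-\xi(y')|^2
\ge-\frac12\Phi_2^\lambda[\xi].
\]

\emph{3) The term $\Phi_4^\lambda$.} The reflection $x\mapsto-x$ shows that
$R_D^\lambda(Y,TY')=R_D^\lambda(Y,T^{-1}Y')$, so this kernel is symmetric in $y,y'$.
It lies between $0$ and
\[
k_4(y,y'):=R_0^0(T^{\pm1}Y-Y')=\frac{1}{4\pi^3\big(|y|^2+y\cdot y'+|y'|^2\big)^2}.
\]
The first component of $TY$ has length $\frac{\sqrt3}{2}|y|$. Thus \eqref{fourier},
with $p=0$ and $\lambda=0$, gives
$\int_{\R^3}k_4\,dy'=(2\sqrt3\,\pi|y|)^{-1}\le(2\sqrt3\,\pi a)^{-1}$. It remains to
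apply \eqref{schur}.
\end{proof}

\begin{remark}
In \cite[Lemma 3.1]{FFT} an unweighted bound $\Phi_3^\lambda[\xi]\le B_3\|\xi\|^2$
is stated. Its derivation applies to the Gegenbauer polynomials $C_\ell^2$ the
addition theorem of the Legendre polynomials; for $\ell=1$ and equal directions the
two sides are $4$ and $1$. We neither use nor claim that bound. The weighted one in
\eqref{e34} is enough.
\end{remark}

The next lemma links the form of the charges with the boundary condition \eqref{bc}.

\begin{lemma}\label{lem:bv}
For $\eta,\xi\in\D$ and $\lambda>0$,
\begin{equation}\label{bv}
\Phi_0^\lambda[\eta,\xi]=\lim_{x\to0}
\Big\langle\eta,\;\frac{\xi}{4\pi|x|}-(G^\lambda\xi)(x,\cdot)\Big\rangle_{L^2(B_a^c)}.
\end{equation}
\end{lemma}

\begin{proof}
With $X=(x,y)$, the scalar product equals
\[
\int_{\R^3}\frac{1-e^{-|x|\omega}}{4\pi|x|}\,\overline{\hat\eta}\,\hat\xi\,dp
-\iint\Big[g^\lambda(X,Y')+\sum_{\pm}R_D^\lambda(X,T^{\pm1}Y')\Big]\,
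\overline{\eta(y)}\,\xi(y').
\]
The multiplier is bounded by its limit $\omega/(4\pi)$, and $|g^\lambda|\le k_3$. We
also have $|Y-T^{\pm1}Y'|\ge a$. For $|x|\le a/2$ this gives
$|X-T^{\pm1}Y'|\ge\frac12|Y-T^{\pm1}Y'|$, and hence
$R_D^\lambda(X,T^{\pm1}Y')\le16k_4$. By \eqref{schur}, dominated convergence
applies to every term. By \eqref{e12}, the limit is $\Phi_0^\lambda[\eta,\xi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
(i) Since $0\le\omega-\sqrt\lambda\le|p|$, Lemma \ref{lem:est} gives \eqref{up}. It
also gives
$\Phi_1^\lambda+\Phi_2^\lambda+\Phi_3^\lambda\ge\frac12(\Phi_1^\lambda+\Phi_2^\lambda)$,
whence
\[
\Phi_\alpha^\lambda[\xi]\ge
\Big(\alpha-\frac{1}{\sqrt3\,\pi a}+\frac{\sqrt\lambda}{8\pi}\Big)\|\xi\|^2
+\frac1{8\pi}\int_{\R^3}\sqrt{|p|^2+\lambda}\;|\hat\xi|^2\,dp .
\]
For large $\lambda$ this implies \eqref{low}. For any $\lambda>0$ it shows that
$\Phi_\alpha^\lambda+C\|\cdot\|^2$ is comparable to $\|\cdot\|_\D^2$ when $C$ is
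large. Since $\D$ is complete, the form is closed and lower bounded.

(ii) We first check that $\psi$ determines $\xi$. Suppose that $\xi\in\D$ and
$G^\lambda\xi\in H^1(\Omega_a)$. Since $\R^3\times B_a^c\subset\Omega_a$, the
function $x\mapsto\langle\xi,G^\lambda\xi(x,\cdot)\rangle$ belongs to
$H^1(\R^3)\subset L^6(\R^3)$. By \eqref{bv} it equals $\|\xi\|^2/(4\pi|x|)+O(1)$
near the origin. Hence $\xi=0$.

Next let $\lambda,\mu>0$ and $u=G^\mu\xi-G^\lambda\xi$. By \eqref{adj},
$u\in\dom H_D$ and $(H_D+\lambda)u=(\lambda-\mu)G^\mu\xi$. So the form domain does
not depend on $\lambda$, and $\varphi^\lambda=\varphi^\mu+u$. The map
$x\mapsto u(x,\cdot)\in L^2(B_a^c)$ is of class $H^2$ on $\R^3$, hence continuous.
Using \eqref{bv} and \eqref{adj} in the second line, we find
\begin{align*}
\E_\lambda[\varphi^\mu+u]-\E_\mu[\varphi^\mu]
&=(\lambda-\mu)\big(\|\varphi^\mu\|^2
+2\operatorname{Re}\langle\varphi^\mu,G^\mu\xi\rangle+\langle u,G^\mu\xi\rangle\big),\\
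3\Phi_\alpha^\lambda[\xi]-3\Phi_\alpha^\mu[\xi]
&=3\langle\xi,\tau u\rangle=(\lambda-\mu)\langle G^\lambda\xi,G^\mu\xi\rangle .
\end{align*}
The two lines add up to $(\lambda-\mu)\|\psi\|^2$. Thus $Q_{D,\alpha}$ does not
depend on $\lambda$.

Finally fix $\lambda>\lambda_0$. By (i), $Q_{D,\alpha}[\psi]+\lambda\|\psi\|^2$ is
comparable to $\|\varphi^\lambda\|_{H^1}^2+\|\xi\|_\D^2$. This is the square of a
complete norm on $\dom Q_{D,\alpha}$ which controls $\|\psi\|$. Therefore
$Q_{D,\alpha}$ is closed and lower bounded.
\end{proof}

\section{The Hamiltonian}\label{sec:ham}

\begin{proof}[Proof of Theorem \ref{thm:ham}]
Let $\lambda>0$, $f\in L^2_s(\Omega_a)$ and
$\psi=\varphi^\lambda+G^\lambda\xi\in\dom Q_{D,\alpha}$. We test the form against
$\chi+G^\lambda\eta$ and use \eqref{adj}. This shows that $\psi\in\dom H_{D,\alpha}$
and $(H_{D,\alpha}+\lambda)\psi=f$ if and only if
\[
\E_\lambda[\chi,\varphi^\lambda]+3\Phi_\alpha^\lambda[\eta,\xi]
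=\langle\chi,f\rangle+3\langle\eta,\tau R_D^\lambda f\rangle
\qquad\text{for all }\chi\in L^2_s\cap H_0^1,\ \eta\in\D .
\]
As $\chi$ and $\eta$ are independent, this is equivalent to
\[
\varphi^\lambda=R_D^\lambda f,\qquad\xi\in\dom\Gamma_\alpha^\lambda,\qquad
\Gamma_\alpha^\lambda\xi=\tau\varphi^\lambda ,
\]
which gives the domain and the action. For $\lambda>\lambda_0$ the operator
$\Gamma_\alpha^\lambda$ has a bounded inverse by \eqref{low}. Solving for $\xi$
gives the resolvent formula.
\end{proof}

\section{Efimov effect at unitarity}\label{sec:efimov}

Let $s,\mu>0$. Recall that $K_{is}$ is real and bounded on $(0,\infty)$, solves
$t^2K''+tK'=(t^2-s^2)K$, and decays exponentially together with its derivative
\cite[\S\S10.40, 10.45]{NIST}. In the polar coordinates
$(r,\rho)=(R\cos\beta,R\sin\beta)$, $R>0$, $|\beta|<\pi$, put
\[
\zeta(r,\rho)=\frac{\sinh s\beta}{\sinh\frac{\pi s}{2}}\,K_{is}(\sqrt\mu\,R).
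\]
This function is real analytic, odd in $\rho$, and satisfies
$(\partial_r^2+\partial_\rho^2)\zeta=\mu\zeta$. Therefore $v(r,y)=\zeta(r,|y|)/|y|$
is smooth on $([0,\infty)\times\R^3)\setminus\{0\}$, and
$(\partial_r^2+\Delta_y)v=\mu v$ there. We define, on the whole of $\R^6$ and $\R^3$
respectively,
\[
\psi(x,y)=\frac{v(|x|,y)}{4\pi|x|},\qquad
\tilde\xi(y)=v(0,y)=\frac{K_{is}(\sqrt\mu\,|y|)}{|y|}.
\]
Both are square integrable; in particular
$\|\psi\|^2=\int_0^\infty\!\int_0^\infty\zeta^2\,dr\,d\rho$. Finally, set
\[
\gamma(s)=\frac1{4\pi}\bigg(s\coth\frac{\pi s}{2}
-\frac{8}{\sqrt3}\,\frac{\sinh\frac{\pi s}{6}}{\sinh\frac{\pi s}{2}}\bigg).
\]

\begin{lemma}\label{lem:eig}
Suppose that $K_{is}(\sqrt\mu\,a)=0$, and let $\xi$ be the restriction of
$\tilde\xi$ to $B_a^c$. Then $\xi\in\D$, $G_{12}^\mu\xi=\psi$ in $\Omega_a$, and
\begin{equation}\label{diag}
\Phi_0^\mu[\eta,\xi]=\gamma(s)\,\big\langle\eta,|y|^{-1}\xi\big\rangle
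\qquad\text{for all }\eta\in\D .
\end{equation}
\end{lemma}

\begin{proof}
The charge $\xi$ is smooth up to $|y|=a$ and vanishes there. Its extension by zero
is thus in $H^1(\R^3)$, and $\xi\in\D$ by Lemma \ref{lem:est}.

\emph{1) $\psi$ is a free potential.} For $f$ smooth on $[0,\infty)$ we have, as
distributions on $\R^3$,
\[
-\Delta_x\frac{f(|x|)}{4\pi|x|}=f(0)\,\delta(x)-\frac{f''(|x|)}{4\pi|x|}.
\]
Hence $(-\Delta+\mu)\psi=\delta(x)\tilde\xi(y)$ in $\R^6\setminus\{0\}$. The free
potential $U^\mu\tilde\xi$ solves the same equation. So $u=\psi-U^\mu\tilde\xi$ is
in $L^2(\R^6)$ and $(-\Delta+\mu)u$ is supported at the origin. It follows that
$\hat u(k)$ is a polynomial divided by $|k|^2+\mu$. In dimension six such a function
is square integrable only if it is zero. By continuity, $\psi=U^\mu\tilde\xi$
wherever $x\ne0$.

\emph{2) $\psi$ is a Dirichlet potential.} Let $X\in\Omega_a$ with $x\ne0$. Put
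$X'=Y'$ in \eqref{poisson}, multiply by $\tilde\xi(y')$ and integrate over $\R^3$.
Fubini's theorem applies, because the integral in \eqref{poisson} is at most
$R_0^\mu(X-Y')$. The left side of \eqref{poisson} is zero for $|y'|<a$, so we obtain
\[
(G_{12}^\mu\xi)(X)=\psi(X)-\int\psi(Z)\,d\nu_X(Z).
\]
The hypothesis says that $\psi=0$ on $\partial\Omega_a\setminus\{x=0\}$, and $\nu_X$
has a density with respect to surface measure (Appendix \ref{app:kernel}). The last
integral therefore vanishes.

\emph{3) The boundary value.} At $r=0$ we have $\beta=\pi/2$, $\partial_rR=0$ and
$\partial_r\beta=-1/\rho$. At the points $T^{\pm1}Y$ we have
$(r,\rho)=(\frac{\sqrt3}{2}|y|,\frac12|y|)$, that is, $R=|y|$ and $\beta=\pi/6$.
Hence, as $x\to0$,
\begin{align*}
\frac{\xi(y)}{4\pi|x|}-\psi(X)&\longrightarrow-\frac{\partial_rv(0,y)}{4\pi}
=\frac{s\coth\frac{\pi s}{2}}{4\pi}\,\frac{\xi(y)}{|y|},\\
\psi(T^{\pm1}X)&\longrightarrow\psi(T^{\pm1}Y)
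=\frac{1}{\sqrt3\,\pi}\,\frac{\sinh\frac{\pi s}{6}}{\sinh\frac{\pi s}{2}}\,
\frac{\xi(y)}{|y|}.
\end{align*}
Since $v$ is smooth, the limits are uniform on bounded subsets of $B_a^c$. Lemma
\ref{lem:bv} now gives \eqref{diag} for all $\eta\in\D$ with bounded support. These
are dense in $\D$, as one sees by using smooth cut-offs in $H^{1/2}(\R^3)$. Both
sides of \eqref{diag} are continuous in $\eta\in\D$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efimov}]
Equation \eqref{s0} reads $\gamma(s)=0$. Since
$\sinh\frac{\pi s}{2}/\sinh\frac{\pi s}{6}=1+2\cosh\frac{\pi s}{3}$, the function
$4\pi\gamma$ increases strictly from $\frac2\pi-\frac{8}{3\sqrt3}<0$ to $+\infty$.
So it has exactly one positive zero $s_0$. By Appendix \ref{app:zeros}, the zeros of
$K_{is_0}$ are as stated and satisfy $t_n=2e^{(\theta-n\pi)/s_0}(1+o(1))$. This
gives \eqref{En} and \eqref{law}.

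Apply Lemma \ref{lem:eig} with $s=s_0$ and $\mu=(t_n/a)^2$. It gives
$\Psi_n=C_nG^\mu\xi$ and $\Phi_0^\mu[\eta,\xi]=0$ for all $\eta\in\D$. The vector
$\Psi_n$ is nonzero because its charge is. By Remark \ref{rem:eig}, it is an
eigenvector of $H_{D,0}$ with eigenvalue $E_n$.
\end{proof}

\appendix

\section{On the free and the Dirichlet kernels}\label{app:kernel}

The free kernel is
\[
R_0^\lambda(X)=\int_0^\infty(4\pi t)^{-3}e^{-\lambda t-|X|^2/4t}\,dt .
\]
This shows its positivity and monotonicity, and gives the value of $R_0^0$. Its
Fourier transform in $y$ is
$\int_0^\infty(4\pi t)^{-3/2}e^{-\omega^2t-|x|^2/4t}dt$, which is the Yukawa kernel
in \eqref{fourier}.

Fix $X\in\Omega_a$ and $\lambda>0$. The Green function $R_D^\lambda(X,\cdot)$ is
smooth on $\overline{\Omega}_a\setminus\{X\}$ and vanishes on $\partial\Omega_a$ and
at infinity. It is nonnegative by the maximum principle, so its radial derivative on
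$\partial\Omega_a$ is nonnegative too. Let $\nu_X$ be this derivative times surface
measure. The extension of $R_D^\lambda(X,\cdot)$ by zero is continuous across the
sphere, while its radial derivative jumps. Hence
\[
(-\Delta+\lambda)R_D^\lambda(X,\cdot)=\delta_X-\nu_X
\]
as tempered distributions on $\R^6$. Applying $(-\Delta+\lambda)^{-1}$ gives
\eqref{poisson}, which holds pointwise because both sides are continuous for
$X'\ne X$, $|X'|\ne a$. At $X'=0$ it becomes
$R_0^\lambda(X)=\int R_0^\lambda(Z)\,d\nu_X(Z)$. Since
$R_0^\lambda(Z)\ge R_0^\lambda(X)$ for $|Z|=a$, the mass of $\nu_X$ is at most one.

\section{On the zeros of \texorpdfstring{$K_{is_0}$}{the Macdonald function}}
\label{app:zeros}

We include the argument in order to fix the index $n$ in \eqref{En}. For $s,t>0$,
the connection formula and the Wronskian \cite[10.27.4, 10.28.1]{NIST} read
\[
K_{is}(t)=-\frac{\pi}{\sinh\pi s}\operatorname{Im}I_{is}(t),\qquad
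\operatorname{Im}\big(\overline{I_{is}(t)}\,I_{is}'(t)\big)=\frac{\sinh\pi s}{\pi t}.
\]
Thus $I_{is}(t)\ne0$, and also $I_0(t)>0$. So $I_{is}(t)$ has a continuous argument
$\vartheta(s,t)$ on $[0,s_0]\times(0,\infty)$, with $\vartheta(0,t)=0$ and with
$\partial_t\vartheta>0$ for $s>0$. Uniformly in $s\in[0,s_0]$ one has
\cite[10.25.2, 10.40.1]{NIST}
\[
\Gamma(1+is)(t/2)^{-is}I_{is}(t)\to1\quad(t\to0),\qquad
\sqrt{2\pi t}\,e^{-t}I_{is}(t)\to1\quad(t\to\infty).
\]
By continuity in $s$, it follows that $\vartheta(s_0,t)\to0$ as $t\to\infty$, and
that $\vartheta(s_0,t)=s_0\log(t/2)-\theta+o(1)$ as $t\to0$. Here
$\theta\approx-0.30$ is the value at $s_0$ of the continuous branch of
$\arg\Gamma(1+is)$ which vanishes at $s=0$. Hence $\vartheta(s_0,\cdot)$ increases
from $-\infty$ to $0$. The zeros of $K_{is_0}$ are therefore simple, and they are
given by $\vartheta(s_0,t_n)=-n\pi$, $n\ge1$. This yields
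$t_n=2e^{(\theta-n\pi)/s_0}(1+o(1))$.

\section{Absence of other negative eigenvalues}\label{app:all}

The following complement is not contained in \cite{FFT}. It shows that \eqref{law}
concerns consecutive eigenvalues of the Hamiltonian.

\begin{proposition}
The $E_n$ are the only negative eigenvalues of $H_{D,0}$, and they are simple.
\end{proposition}

We use the inequality of Le Yaouanc, Oliver and Raynal (\cite{LOR}, see also
\cite{Ya99} and \cite[Section 1.3]{BM}): if $f\in H^{1/2}(\R^3)$ is orthogonal to
all radial functions, then
\begin{equation}\label{hardy}
\int_{\R^3}|p|\,|\hat f(p)|^2\,dp\ge\frac\pi2\int_{\R^3}\frac{|f(y)|^2}{|y|}\,dy .
\end{equation}

\begin{proof}
By Remark \ref{rem:eig} we have to determine $\ker\Gamma_0^\mu$ for $\mu>0$. This
space is closed and rotation invariant, so it contains the spherical average of each
of its elements. It is thus enough to consider two cases.

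\emph{1) $\eta\in\ker\Gamma_0^\mu$ is radial.} Consider
$-(\rho\,\partial_\rho)^2+\mu\rho^2$ in $L^2((a,\infty),d\rho/\rho)$, with a
Dirichlet condition at $a$. In the variable $z=\log\rho$ it is
$-\partial_z^2+\mu e^{2z}$ on a half-line, so it is positive and has discrete
spectrum. Its eigenfunctions form an orthogonal basis. They are the functions
$K_{is}(\sqrt\mu\,\rho)$ with $s>0$ and $K_{is}(\sqrt\mu\,a)=0$. For each of them,
\eqref{diag} gives
\[
\gamma(s)\int_a^\infty\overline{\rho\,\eta(\rho)}\,K_{is}(\sqrt\mu\,\rho)\,
\frac{d\rho}{\rho}=0 .
\]
Since $\gamma$ vanishes only at $s_0$, either $\eta=0$, or $\sqrt\mu\,a=t_n$ for
some $n$ and $\eta$ is a multiple of $K_{is_0}(\sqrt\mu\,\rho)/\rho$.

\emph{2) $\eta\in\ker\Gamma_0^\mu$ is orthogonal to the radial functions.} For
$f\in L^2(\Omega_a)$, the number $\langle f,R_D^\mu f\rangle$ is the supremum of
$2\operatorname{Re}\langle f,u\rangle-\E_\mu[u]$ over $u\in H_0^1(\Omega_a)$. The
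same supremum over the larger space $H^1(\R^6)$ is $\langle f,R_0^\mu*f\rangle$.
Hence $-g^\mu$ is the kernel of a nonnegative operator. Test it on
$\delta_\varepsilon(x)\eta(y)$, with $\delta_\varepsilon\ge0$ an approximate
identity. By \eqref{k3} and dominated convergence, we get $\Phi_3^\mu[\eta]\ge0$.

Next, integration over the angles gives
\[
\int_{\R^3}k_4(y,y')\,\frac{|y|}{|y'|}\,dy'
=\frac{1}{\pi^2|y|}\int_0^\infty\frac{t\,dt}{1+t^2+t^4}
=\frac{1}{3\sqrt3\,\pi|y|}.
\]
Since
$2|\eta(y)\eta(y')|\le\frac{|y|}{|y'|}|\eta(y)|^2+\frac{|y'|}{|y|}|\eta(y')|^2$, it
follows that $|\Phi_4^\mu[\eta]|\le\frac{2}{3\sqrt3\,\pi}\int|\eta|^2/|y|$. Together
with \eqref{e12} and \eqref{hardy}, this gives
\[
0=\Phi_0^\mu[\eta]\ge\Big(\frac18-\frac{2}{3\sqrt3\,\pi}\Big)
\int_{B_a^c}\frac{|\eta(y)|^2}{|y|}\,dy .
\]
As $3\sqrt3\,\pi>16$, we conclude that $\eta=0$.
\end{proof}

\begin{thebibliography}{99}

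\bibitem{BCFT} G. Basti, C. Cacciapuoti, D. Finco, A. Teta, \emph{Three-body
Hamiltonian with regularized zero-range interactions in dimension three},
Ann. Henri Poincar\'e \textbf{24} (2023), 223--276.

\bibitem{BFT} G. Basti, D. Ferretti, A. Teta, \emph{A zero-range model for the
Efimov effect in the Born--Oppenheimer approximation}, arXiv:2601.20762.

\bibitem{BM} K. Bogdan, K. Merz, \emph{Ground state representation for the
fractional Laplacian with Hardy potential in angular momentum channels},
arXiv:2305.00881.

\bibitem{Ef} V. Efimov, \emph{Weakly-bound states of three resonantly-interacting
particles}, Sov. J. Nucl. Phys. \textbf{12} (1971), 589--595.

\bibitem{FFT} D. Fermi, D. Ferretti, A. Teta, \emph{Rigorous derivation of the
Efimov effect in a simple model}, arXiv:2306.12157. We refer to the version of
June 2023.

\bibitem{FT} D. Ferretti, A. Teta, \emph{Some remarks on the regularized
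Hamiltonian for three bosons with contact interactions}, arXiv:2207.00313.

\bibitem{LOR} A. Le Yaouanc, L. Oliver, J.-C. Raynal, \emph{The Hamiltonian
$(p^2+m^2)^{1/2}-\alpha/r$ near the critical value $\alpha_c=2/\pi$},
J. Math. Phys. \textbf{38} (1997), 3997--4012.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical
Society, 2001.

\bibitem{Mi} A. Michelangeli, \emph{Models of zero-range interaction for the
bosonic trimer at unitarity}, Rev. Math. Phys. \textbf{33} (2021), 2150010.

\bibitem{MF} R. A. Minlos, L. D. Faddeev, \emph{On the point interaction for a
three-particle system in quantum mechanics}, Sov. Phys. Dokl. \textbf{6} (1962),
1072--1074; \emph{Comment on the problem of three particles with point
interactions}, Sov. Phys. JETP \textbf{14} (1962), 1315--1316.

\bibitem{NE} P. Naidon, S. Endo, \emph{Efimov physics: a review},
Rep. Prog. Phys. \textbf{80} (2017), 056001.

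\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{OS} Yu. N. Ovchinnikov, I. M. Sigal, \emph{Number of bound states of
three-body systems and Efimov's effect}, Ann. Phys. \textbf{123} (1979), 274--295.

\bibitem{So} A. V. Sobolev, \emph{The Efimov effect. Discrete spectrum
asymptotics}, Commun. Math. Phys. \textbf{156} (1993), 101--126.

\bibitem{Ta} H. Tamura, \emph{The Efimov effect of three-body Schr\"odinger
operators}, J. Funct. Anal. \textbf{95} (1991), 433--459.

\bibitem{Te} A. Teta, \emph{Quadratic forms for singular perturbations of the
Laplacian}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 803--817.

\bibitem{Ya74} D. R. Yafaev, \emph{On the theory of the discrete spectrum of the
three-particle Schr\"odinger operator}, Math. USSR-Sb. \textbf{23} (1974), 535--559.

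\bibitem{Ya99} D. R. Yafaev, \emph{Sharp constants in the Hardy--Rellich
inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}
\end{document}
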